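\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\gb}{\overline g}
\newcommand{\kb}{\overline\kappa}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Trace anomaly and canonical structure in QCD}\\[2mm]
{\large\bf Causal completion of the modified Lagrangian and its exact range}

\bigskip
{\bf Abstract}
\end{center}

\begin{quote}
The trace anomaly has been argued to replace the gauge field Lagrangian by
$\Lb=(\gb^{-2}-J)S$, $S=\frac12(|E|^2-|B|^2)$, and the canonical momenta by
$-\varphi E$, $\varphi=d\Lb/dS$. Taken at all field strengths, $\Lb$ has a
singular Legendre map and imaginary characteristic speeds. We determine how
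much of it can be kept in a consistent Hamiltonian theory with weak field limit
$cS$. For every compact gauge group and every loop order we construct smooth,
Lorentz and gauge invariant Lagrangians with a global Legendre transformation,
positive energy and a locally well posed, causal Cauchy problem. They equal
$\Lb$ on regions which exhaust the set
\[
S>0,\qquad U\,(\varphi-c)^2<c\,(\Lb-cS),
\]
where $U$ is $\frac12|B|^2$ in the rest frame of the field. We prove that this
bound on $U$ is optimal, including its constant.
\end{quote}

\sect{List of contents}

\begin{tabular}{ll}
1 & Introduction\\
2 & How much of the modified Lagrangian can be kept?\\
2a & The modified Lagrangian and the notion of a causal completion\\
2I & Insertion: magnetic energy in the rest frame\\
2b & Two inequalities for collinear fields and the resulting bound\\
3 & Causal canonical structure in an axial gauge\\
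3a & A common tangent construction in two variables\\
3b & The completed Lagrangian and its second derivatives\\
3c & Conjugate variables, Hamiltonian and trace\\
3d & Equations of motion and propagation of the constraints\\
4 & Remarks and consequences
\end{tabular}

\sect{1 - Introduction}

The subject of this paper is the modified canonical structure which Minkowski
\cite{Mink} associates with the trace anomaly \cite{anomaly}. The material is
arranged in three parts.

\begin{description}
\item[First part,] section 2. We ask at which field strengths a causal
Hamiltonian theory can share the momenta and the energy momentum tensor of
ref.~\cite{Mink}. The answer is the upper bound of Theorem 1. At strong fields
it is far more restrictive than the known pointwise causality conditions.

\item[Second and main part,] section 3. We construct theories which come
arbitrarily close to this bound and are causal at all field strengths. Their
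properties are collected in Theorem 2.

\item[Third part,] section 4. We evaluate the bound, compare with earlier work
and state the limits of the results.
\end{description}

All fields are classical, and canonical rules are Poisson brackets. This is the
level at which the modified equations are derived in ref.~\cite{Mink}, where
ordering terms are dropped.

\sect{2 - How much of the modified Lagrangian can be kept?}

\sect{2a - The modified Lagrangian and the notion of a causal completion}

Let the gauge group be compact, of dimension $N$, with an orthonormal basis of
its Lie algebra. As in ref.~\cite{Mink} the connection is $W^r_\mu$, and its
field strength has components $B^r_{0i}=-E^r_i$ and
$B^r_{jl}=\varepsilon_{ijl}B^r_i$. We regard $E$ and $B$ as real $3\times N$
matrices, with scalar product and norm summed over both indices. The proper
orthochronous Lorentz group acts on
\[
Z=E+iB\qquad\mbox{by}\qquad Z\to OZ,\quad O\in SO(3,\mathbb C).
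\]

For a gauge invariant Lagrangian $\LL(E,B)$ put $P=\partial\LL/\partial E$ and
$H=-\partial\LL/\partial B$. In the temporal axial gauge $W_0=0$ the momentum
conjugate to $W_i$ is $\Pi=-P$. With $\nabla_i=\partial_i+[W_i,\cdot\,]$ and
the quark current $(j^0,\vec\jmath\,)$ the equations of motion are
\begin{equation}\label{eom}
\dot W=-E,\qquad \dot P=\nabla\times H-\vec\jmath,\qquad
\nabla\cdot P=j^0,\qquad B=B[W],
\end{equation}
where $B[W]$ is the magnetic field of $W$. A rescaling of the metric gives the
trace of the symmetric energy momentum tensor of the gauge field,
\begin{equation}\label{trace}
\vartheta^\mu_{\ \mu}=2(E\cdot P-B\cdot H)-4\LL
=4\Big(\frac{d}{d\tau}-1\Big)\LL(\sqrt\tau\,Z)\Big|_{\tau=1}.
\end{equation}

The Lagrangian of ref.~\cite{Mink}, of the type introduced in
refs.~\cite{Sav,PT}, is
\begin{equation}\label{Lbar}
\Lb=\ell(S)=(\gb^{-2}-J)\,S,\qquad
S\frac{d}{dS}\,\gb^{-2}=\frac{b(\kb)}{32\pi^2},\qquad
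\kb=\frac{\gb^2}{16\pi^2}.
\end{equation}
Here $S=\frac12(|E|^2-|B|^2)$ is the quantity $-\mathcal X$ of that reference,
$J$ is a constant, and $\gb$ is a function of $|S|$ defined for
$|S|>S_0\ge0$. The function $b=b_0+b_1\kb+\cdots$, with $b_0>0$, is assumed
smooth and positive on the corresponding range of $\kb$, including $\kb=0$.
For $\Lb$ one finds
\begin{equation}\label{mink}
P=\varphi E,\quad H=\varphi B,\quad
\varphi=\ell'=\gb^{-2}-J+\frac{b}{32\pi^2},\quad
\vartheta^\mu_{\ \mu}=\frac{b}{8\pi^2}\,S .
\end{equation}
Eqs.~\ref{eom} and \ref{mink} are the modified equations of motion, momenta and
trace of ref.~\cite{Mink}.

We fix a scale $S_c>S_0$ such that
\begin{equation}\label{hyp}
\begin{gathered}
c:=\gb^{-2}(S_c)-J>0,\\
\varphi'>0,\quad \varphi''\le0,\quad S\varphi'\ \mbox{bounded}
\qquad\mbox{for } S\ge S_c .
\end{gathered}
\end{equation}
Every sufficiently large $S_c$ qualifies, for any $J$ and at any loop order.
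Indeed $S\,d\kb/dS=-\frac12\kb^2b$, so that
\[
S\varphi'=\hat b:=\frac{b}{32\pi^2}\big(1-\tfrac12\kb^2b'\big),\qquad
S^2\varphi''=-\hat b-\tfrac12\kb^2b\,\hat b' ,
\]
and these tend to $\pm b_0/32\pi^2$ as $S\to\infty$. At one loop only $c>0$ is
required. We put
\begin{equation}\label{Ustar}
h(S)=\ell(S)-cS,\qquad p=h'=\varphi-c,\qquad
U_*(S)=\frac{c\,h(S)}{p(S)^2}\quad(S\ge S_c).
\end{equation}
Then $h<0$ on $(S_0,S_c)$, $h(S_c)=0$, and $p\ge p(S_c)>0$ on $[S_c,\infty)$.

Let $Q=Q_Z$ denote the Hessian of $\LL$ at $Z$, as a real quadratic form:
\[
Q(\delta E,\delta B)=\delta P\cdot\delta E-\delta H\cdot\delta B .
\]
The characteristics of eq.~\ref{eom}, with frequency $\omega$ and real wave
vector $\xi$, are the nonzero solutions of
\begin{equation}\label{char}
\omega\,\delta B=\xi\times\delta E,\qquad
\omega\,\delta P=-\xi\times\delta H .
\end{equation}

\medskip\noindent{\bf Definition.}
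A {\it causal completion} is a Lorentz and gauge invariant $C^2$ function
$\LL$, defined for all $(E,B)$, such that
\begin{description}
\item[(A)] $\partial^2\LL/\partial E^2$ is everywhere positive definite;
\item[(B)] eq.~\ref{char} has nonzero complex solutions only for real $\omega$;
\item[(C)] $\LL=cS+o(|Z|^2)$ as $Z\to0$.
\end{description}
It {\it retains} $\Lb$ at $Z$ if $|S|>S_0$ and $\LL$, $\Lb$ have the same value
and first derivatives at $Z$.

\medskip
A completion may depend on all invariants of the field strength. Given (C),
condition (A) just says that the Legendre map is nowhere singular. It also
excludes speeds above that of light:
\begin{equation}\label{speed}
\mbox{under (A), eq.~\ref{char} has no nonzero solution with real }
|\omega|>|\xi| .
\end{equation}
Such a solution could be taken real, and eq.~\ref{char} would give
$Q(\delta E,\delta B)=0$. But it is purely electric for the observer with
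velocity $\xi/\omega$, so (A) and Lorentz invariance give $Q>0$.

The function $\Lb$ itself violates (A) and (B). The matrix
$\partial P/\partial E$ has the eigenvalue $\varphi+\varphi'|E|^2$. At fixed
$S<-S_c$, where $\varphi>0>\varphi'$, this passes through zero as $|E|$ grows.
For $S>S_c$ and parallel fields, (B) fails once $\varphi'|B|^2>\varphi$, by
eq.~\ref{concave} below. Failures of both kinds are known
\cite{DL,SU,SPL,Born}. The question is where $\Lb$ can be retained once they
are removed.

\sect{2I - Insertion: magnetic energy in the rest frame}

Let $U(Z)$ be the infimum of $\frac12|B|^2$ over all Lorentz frames. To compute
it we use the Lorentz invariant $N\times N$ matrix
\[
G=Z^TZ,\qquad \mathrm{Re\,tr}\,G=2S .
\]
Let $\sigma_i$ be the singular values of $G$ and $\zeta_i$ those of $Z$. At
most three of each are nonzero.

We call $Z$ {\it at rest} if $\sum_rE^r\times B^r=0$, that is, if $ZZ^\dagger$
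is real. The nonzero eigenvalues of $GG^\dagger$ are those of
$(ZZ^\dagger)\overline{(ZZ^\dagger)}$. Therefore
\begin{equation}\label{rest}
\sigma_i=\zeta_i^2\qquad\mbox{for } Z \mbox{ at rest}.
\end{equation}

For general $Z$ we minimize the norm on the orbit, following Kempf and Ness
\cite{KN}. Choose $O_n$ with $|O_nZ|\to\inf_O|OZ|$. Along a subsequence
\begin{equation}\label{limit}
O_nZ\to Z_0,\qquad Z_0^TZ_0=G,\qquad Z_0\ \mbox{at rest}.
\end{equation}
For the last assertion note that $|OZ_0|=\lim|OO_nZ|\ge|Z_0|$ for all $O$.
Differentiating at $O=1$ along a boost gives $\mathrm{tr}(XZ_0Z_0^\dagger)=0$
for all real antisymmetric $X$, so $Z_0Z_0^\dagger$ is real.

Since $\frac12|B|^2=\frac14|Z|^2-\frac12S$, eqs.~\ref{rest} and \ref{limit}
give
\begin{equation}\label{U}
U=\tfrac14\sum_i\sigma_i-\tfrac12S .
\end{equation}
In particular $U=\frac12|B|^2$ for fields at rest.

\sect{2b - Two inequalities for collinear fields and the resulting bound}

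We call a field {\it collinear} if in some frame $Z=e_3\otimes z$ with
$z\in\mathbb C^N$. It is at rest in that frame. Every non-null field with a
single color direction is collinear, and every possible pair $(S,U)$ is
attained by a collinear field.

Let $\LL$ be a causal completion and $Z=e_3\otimes z$. For $N=1$ the two
inequalities which follow are contained in refs.~\cite{SPL,Born,RTenergy}.

\medskip\noindent{\it Convexity under scaling.}
Put $n=\frac12(e_3+ie_1)$. For $\lambda>0$ let $O_\lambda$ be the boost with
$n\to\lambda n$, $\bar n\to\lambda^{-1}\bar n$, $e_2\to e_2$. The variation
$n\otimes z+\bar n\otimes\bar z$ is real, hence purely electric. By (A) and
Lorentz invariance the Hessian at any field is nonnegative on
$\lambda\,n\otimes z+\lambda^{-1}\bar n\otimes\bar z$. Letting
$\lambda\to\infty$, it is nonnegative on $n\otimes z$.

Thus $\LL((\tau n+\bar n)\otimes z)$ is convex in $\tau$. For $\tau>0$ the
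boost with $\lambda=\tau^{-1/2}$ shows that it equals $\LL(\sqrt\tau Z)$. By
(C) this function vanishes at $\tau=0$ with slope $cS$. With eq.~\ref{trace} we
obtain
\begin{equation}\label{lower}
\LL\ge cS,\qquad \vartheta^\mu_{\ \mu}\ge0\qquad\mbox{on collinear fields}.
\end{equation}

\medskip\noindent{\it Concavity in the longitudinal magnetic field.}
The Lorentz transformations which multiply $Z_\pm=Z_1\pm iZ_2$ by
$\lambda^{\pm1}$, $\lambda\in\mathbb C\setminus\{0\}$, fix $Z$ and so preserve
$Q_Z$. The choice $\lambda=-1$ shows that $Q$ does not couple $\delta Z_3$ to
$\delta Z_\perp=(\delta Z_1,\delta Z_2)$. Real $\lambda$ show that the
transverse part of $Q$ is bilinear in $\delta Z_+$ and $\delta Z_-$. Then
$\lambda=i$ gives $Q(i\,\delta Z_\perp)=-Q(\delta Z_\perp)$. By (A), $Q$ is
therefore negative definite on transverse magnetic variations.

Take $\xi=e_1$ and $\omega\neq0$ in eq.~\ref{char}, and write
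$\delta E=\omega a$, $\delta B=\xi\times a=(0,-a_3,a_2)$. The equation becomes
$T(\omega)a=0$, where $T(\omega)$ is the matrix of the quadratic form
$Q(\omega a,\xi\times a)$. In the blocks $a_\perp=(a_1,a_2)$ and $a_3$,
\[
T(\omega)=\begin{pmatrix}\omega^2M_\perp+K&\omega F\\
\omega F^T&\omega^2M_3-K_3\end{pmatrix},\qquad
K(a_\perp)=Q(0,e_3\otimes a_2).
\]
All coefficient matrices are real. We have $M_\perp,M_3>0$ by (A), and $K_3>0$
by the preceding paragraph. For $\omega=i\nu$ the Schur complement of the lower
block is the real symmetric matrix
\[
K-\nu^2M_\perp-\nu^2F(\nu^2M_3+K_3)^{-1}F^T .
\]
It is negative definite for large $\nu$. If $K$ had a positive eigenvalue, the
complement would be singular at some $\nu>0$, contrary to (B). Hence
\begin{equation}\label{concave}
Q_Z(0,e_3\otimes a_2)\le0\qquad\mbox{for all }a_2\in\mathbb R^N .
\end{equation}

\medskip\noindent{\it Combining the two.}
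Suppose $\LL$ retains $\Lb$ at $Z$. The trace in eq.~\ref{mink} and
eq.~\ref{lower} force $S>0$. All fields $E+itB$, $t\in\mathbb R$, are
collinear. By eq.~\ref{concave} the function $\LL(E,tB)$ is concave in $t$, so
it lies below its tangent at $t=1$. Together with eq.~\ref{lower},
\[
c\,(S+U-t^2U)\ \le\ \LL(E,tB)\ \le\ \ell(S)-2\varphi\,U\,(t-1).
\]
At $t=\varphi/c$ this reads $U(\varphi-c)^2\le c\,h(S)$. In particular
$h(S)\ge0$, so $S\ge S_c$. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it If a causal completion retains $\Lb$ at
a collinear field, then}
\begin{equation}\label{bound}
S\ge S_c\qquad\mbox{\it and}\qquad U\le U_*(S)=
\frac{c\,(\Lb-cS)}{(\varphi-c)^2}\ .
\end{equation}

\sect{3 - Causal canonical structure in an axial gauge}

We now show that eq.~\ref{bound} can be approached arbitrarily closely, for all
fields, collinear or not. Fix
\[
0<k<1,\qquad 0<\delta<S_c,\qquad c_1=kc .
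\]
Below, $C$ denotes constants which depend only on $\ell$, $S_c$, $k$ and
$\delta$.

\sect{3a - A common tangent construction in two variables}

Equality in eq.~\ref{bound} means that, as functions of $|B|$ at fixed $E$, the
Lagrangians $\Lb$ and $cS$ have a common tangent. This suggests joining them by
that tangent, as in Maxwell's construction in thermodynamics. Using $c_1$ in
place of $c$ will leave a margin of strict concavity.

By eq.~\ref{hyp}, $(p^2-2hp')'=-2hp''\ge0$ on $[S_c,\infty)$. Since
$h(S_c)=0$, it follows that $2hp'<p^2$ there. For $u_1=kU_*=c_1h/p^2$ this
gives
\begin{equation}\label{u1}
0<u_1'=\frac{c_1(p^2-2hp')}{p^3}\le C,\qquad 2p'u_1\le c_1 .
\end{equation}
Hence $v=s+u_1(s)$ is a diffeomorphism of $[S_c,\infty)$. With its inverse
$s=s(v)$ define
\[
A(v)=h(s)\Big(1+\frac{c_1}{p(s)}\Big)^2 .
\]
Differentiation gives $dA/ds=(p+c_1)(1+u_1')$, that is
\begin{equation}\label{A}
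A'(v)=c_1+p(s),\qquad 0<A''(v)\le p'(S_c).
\end{equation}

In the plane with coordinates $(S,u)$ consider the two curves
\[
\big(s,\ u_1(s)\big),\quad s\ge S_c,\qquad\mbox{and}\qquad
\big(v-A(v)/c_1,\ A(v)/c_1\big),\quad v\ge S_c .
\]
Both start at $(S_c,0)$. On the second, $dS/dv=-p/c_1\le-p(S_c)/c_1<0$.
Together they therefore form the graph of a continuous function $u=m(S)\ge0$
on $\mathbb R$, smooth for $S\ne S_c$. Writing $v=S+u$ from now on, we set
\begin{equation}\label{f}
f(S,u)=\left\{\begin{array}{lll}
\ell(S) & u\le m(S),\ S\ge S_c & \mbox{(I)}\\[1mm]
cS+\big(\sqrt{A(v)}-\sqrt{c_1u}\,\big)^2 & u>m(S) & \mbox{(II)}\\[1mm]
cS & u\le m(S),\ S\le S_c & \mbox{(III)}
\end{array}\right.
\end{equation}

In region II we have $v>S_c$, and at fixed $v$ the variable $u$ runs over
$u_1(s(v))<u<A(v)/c_1$. Along this interval
\[
\gamma=\sqrt{c_1A/u}
\]
decreases from $A'$ to $c_1$. The partial derivatives with respect to $S$ and
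$u$, and the second differential, are
\begin{equation}\label{df}
\begin{gathered}
f_S=c+A'\Big(1-\frac{c_1}{\gamma}\Big),\qquad
f_u=\frac{(\gamma-c_1)(A'-\gamma)}{\gamma},\\
f_S-f_u=c-c_1+\gamma,\\
d^2f=\frac{\gamma}{2u}\Big(du-\frac{uA'}{A}\,dv\Big)^2
+\Big(1-\frac{c_1}{\gamma}\Big)A''\,dv^2 .
\end{gathered}
\end{equation}

On the boundary with I we have $\gamma=A'$ and
$\sqrt A-\sqrt{c_1u}=\sqrt h$, so $(f,f_S,f_u)=(\ell,\varphi,0)$. On the
boundary with III we have $\gamma=c_1$, so $(f,f_S,f_u)=(cS,c,0)$. Thus, off
the half line $\{S=S_c,\ u\le0\}$, the function $f$ is $C^1$ and piecewise
smooth, with locally bounded second derivatives. In all three regions
\begin{equation}\label{signs}
f\ge cS,\qquad f_u\ge0,\qquad f_S-f_u\ge c,\qquad d^2f\ge0 .
\end{equation}

\sect{3b - The completed Lagrangian and its second derivatives}

The invariant $U$ of eq.~\ref{U} is not smooth, so we first regularize it. Two
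facts about singular values are needed. Let $\chi$ be convex and nondecreasing
on $[0,\infty)$ with $\chi(0)=0$. Then
\begin{description}
\item[(i)] $X\mapsto\sum_i\chi(\sigma_i(X))$ is convex on complex matrices of
any given size \cite{Lewis};
\item[(ii)] $\sum_i\chi(\sigma_i(XY))\le\sum_i\chi(\sigma_i(X)\sigma_i(Y))$,
with singular values in decreasing order \cite[section 3.3]{HJ}.
\end{description}

For $0<\eps\le1$ choose a smooth $\psi$ on $[0,\infty)$ with $\psi(x)=x^2/4$
near $0$, such that $\psi'$ is concave, nondecreasing and at most
$\eps/\sqrt3$. Then $\psi'(x)/x$ is nonincreasing. Hence
$\chi(\sigma)=\sigma/4-\psi(\sqrt\sigma)$ is convex, vanishes near $0$, and has
$0\le\chi'\le\frac14$. Define
\[
\Phi(G)=\sum_i\chi(\sigma_i),\qquad \Psi(Z)=\sum_i\psi(\zeta_i),\qquad
U_\eps=\Phi(G)-\tfrac12S .
\]
The functions $\Phi$ and $\Psi$ are smooth, being traces of smooth functions of
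$G^\dagger G$ and $ZZ^\dagger$. They are convex by (i). They satisfy
$0\le\Phi\le\frac14\|G\|_1$ and $0\le\Psi\le\eps|Z|$, where $\|\cdot\|_1$ is
the sum of the singular values. Convexity turns these bounds into
\begin{equation}\label{lip}
|d\Phi(X)|\le\tfrac14\|X\|_1,\qquad |d\Psi(X)|\le\eps|X| .
\end{equation}
By (ii) and eq.~\ref{rest},
\begin{equation}\label{major}
U_\eps\le\tfrac12|B|^2-\Psi(Z),\qquad\mbox{with equality at rest}.
\end{equation}

Let $\rho\ge0$ be smooth, with integral one and compact support in
$(\delta/2,\delta)$. The completed Lagrangian is
\begin{equation}\label{L}
\boxed{\ \LL(Z)=\int f\big(S,\ U_\eps+y\big)\,\rho(y)\,dy\ }
\end{equation}
with $\eps$ sufficiently small. It is Lorentz and gauge invariant, because $S$
and the $\sigma_i$ are.

Write $u=U_\eps+y$ for the argument of $f$, and put
$\Delta=U-U_\eps=\sum_i\psi(\sqrt{\sigma_i})\ge0$. Then
\[
\Delta^2\le\eps^2\sum_i\sigma_i=\eps^2(2S+4U)\le\eps^2\big(2(v+u)+4\Delta\big).
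\]
Consequently
\begin{equation}\label{Delta}
\Delta\le\eps\sqrt{2(v+u)_+}+4\eps^2,\qquad U\le u+\Delta,\qquad
u\ge\delta/2-\Delta .
\end{equation}

\medskip\noindent{\it Smoothness.}
Take $\eps\sqrt{2S_c}+4\eps^2<\delta/2$. Then eq.~\ref{Delta} excludes $S=S_c$,
$u\le0$. Near a field with $S=S_c$, therefore, only the smooth expression II
enters eq.~\ref{L}. Near a field with $S\neq S_c$ write the integral as
$\int f(S,u)\rho(u-U_\eps)\,du$ and split it at $u=m(S)$. The two integrands
and the point of splitting are smooth. So $\LL$ is $C^\infty$.

Its first two derivatives may be taken under the integral in eq.~\ref{L},
since $df$ is locally Lipschitz and at most one value of $y$ lies on an
interface.

\medskip\noindent{\it Where $\LL$ is known explicitly.}
Since $u<U+\delta$,
\begin{equation}\label{agree}
\begin{array}{ll}
\LL=\Lb & \mbox{near every field with } S>S_c,\ U\le kU_*(S)-\delta,\\[1mm]
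\LL=cS & \mbox{near every field with } S+U\le S_c-\delta .
\end{array}
\end{equation}
The second case contains all weak fields, which proves (C). It also contains
all purely magnetic fields, for which $S+U=0$.

\medskip\noindent{\it Convexity in $E$.}
Vary $E\to E+x\eta$ with $|\eta|=1$, and denote $x$-derivatives at $x=0$ by
subscripts. Then $S_{xx}=1$ and $G_{xx}=2\eta^T\eta$, with $\|G_{xx}\|_1=2$.
Convexity of $\Phi$ and eq.~\ref{lip} give $u_{xx}\ge-\frac12-\frac12=-1$. By
eq.~\ref{signs}, at every field,
\begin{equation}\label{EE}
Q(\eta,0)\ge\int(f_S-f_u)\,\rho\,dy\ge c .
\end{equation}

\medskip\noindent{\it Concavity in $B$ at rest.}
Let $Z$ be at rest and vary $B\to B+x\eta$ with $|\eta|=1$. Put $r=\Psi_x$, so
that $|r|\le\eps$. The two sides of eq.~\ref{major} touch at $x=0$, and $\Psi$
is convex. Hence
\[
S_x=-B\cdot\eta,\quad S_{xx}=-1,\quad u_x=B\cdot\eta-r,\quad u_{xx}\le1,\quad
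v_x=-r .
\]
Moreover $(B\cdot\eta)^2\le2U\le2(u+\Delta)$. Since $f_u\ge0$,
\[
Q(0,\eta)\le\int\mathcal I\,\rho\,dy,\qquad
\mathcal I=f_u-f_S+d^2f(S_x,u_x).
\]
We show that $\mathcal I\le-(c-c_1)+C\eps$ in each region.

In III, $\mathcal I=-c$.

In I, $u\le u_1(S)$ and $\varphi\ge c$. By eq.~\ref{u1},
\[
\mathcal I=-\varphi+\varphi'(B\cdot\eta)^2\le-(c-c_1)+2\varphi'\Delta .
\]
Here $v+u\le S+2u_1(S)\le CS$, so $\Delta\le C\eps\sqrt S$ by eq.~\ref{Delta}.
Since $\varphi'\le C/S$ and $S\ge S_c$, the last term is at most $C\eps$.

In II we have $\gamma\le A'$ and $0\le uA'/A\le A'/c_1$. As $A'\ge c_1$, also
$|uA'/A-1|\le A'/c_1$. Eqs.~\ref{A} and \ref{df} give
\begin{equation}\label{II}
\mathcal I\le-(c-c_1)
+A'\left[\Big(\sqrt{1+\frac{\Delta}{u}}+\frac{\eps A'}{c_1\sqrt{2u}}\Big)^2
-1\right]+C\eps^2 .
\end{equation}
Let $\Lambda=1+\log(v/S_c)$. Boundedness of $S\varphi'$ gives
$A'\le C\Lambda$. Hence $u\le A/c_1\le Cv\Lambda$ and
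$\Delta\le C\eps\sqrt{v\Lambda}$. We also have the lower bound
\[
u\ge\frac{v}{C\Lambda^2}\ .
\]
For $s=s(v)\ge2S_c$ it follows from $u\ge c_1h(s)/p(s)^2$, with
$h(s)\ge p(S_c)s/2$ and $v\le Cs$. For $s\le2S_c$ the variable $v$ is bounded,
so $\Delta\le\delta/4$ for small $\eps$, and then $u\ge\delta/4$ by
eq.~\ref{Delta}.

Thus both $\Delta/u$ and $\eps A'/\sqrt u$ are at most
$C\eps\Lambda^{5/2}v^{-1/2}$, which is bounded. The middle term of
eq.~\ref{II} is then at most $C\eps\Lambda^{7/2}v^{-1/2}\le C\eps$.

We now fix $\eps$ so small that
\begin{equation}\label{BB}
Q_Z(0,\eta)\le-\tfrac12(c-c_1)|\eta|^2\qquad\mbox{for all $Z$ at rest}.
\end{equation}

\medskip\noindent{\it General fields.}
Some fields, such as plane waves, have no rest frame. But eq.~\ref{BB} holds at
the limit $Z_0$ in eq.~\ref{limit}. By continuity, $Q_{O_nZ}$ is negative
definite on magnetic variations for large $n$. Transforming back, for every $Z$
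there is a velocity $w\in\mathbb R^3$, $|w|<1$, with
\begin{equation}\label{w}
Q_Z(-w\times\eta,\ \eta)<0\qquad\mbox{for all }\eta\ne0 .
\end{equation}

\sect{3c - Conjugate variables, Hamiltonian and trace}

Eq.~\ref{EE} proves (A). Since the bound is uniform, $(E,B)\mapsto(P,B)$ is a
diffeomorphism of $\mathbb R^{6N}$. The gauge field Hamiltonian density
\[
\HH(P,B)=\max_E\,[\,P\cdot E-\LL(E,B)\,]
\]
is smooth and strictly convex in $P$, with $\partial\HH/\partial P=E$ and
$\partial\HH/\partial B=H$. The choice $E=0$ and the inequality $\LL\ge cS$
give
\begin{equation}\label{energy}
\frac c2|B|^2\le\HH\le\frac1{2c}|P|^2+\frac c2|B|^2 .
\end{equation}
By strict convexity, equality on the left holds only for $P=0$. With $\Pi=-P$
and
\begin{equation}\label{PB}
\{W^r_i(\vec x),\Pi^s_j(\vec y)\}
=\delta^{rs}\delta_{ij}\,\delta^{(3)}(\vec x-\vec y),\qquad
\{W,W\}=\{\Pi,\Pi\}=0,
\end{equation}
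the first two relations of eq.~\ref{eom} are Hamilton's equations for
$\int\HH\,d^3x$ plus the usual quark Hamiltonian. The third is the Gauss
constraint.

Under $Z\to\sqrt\tau Z$ the quantity $S$ is linear in $\tau$ and $U_\eps$ is
convex. By eq.~\ref{signs}, $\LL(\sqrt\tau Z)$ is convex in $\tau$, and it
vanishes at $\tau=0$. So $\vartheta^\mu_{\ \mu}\ge0$ for all fields.

\sect{3d - Equations of motion and propagation of the constraints}

We symmetrize the equations with the energy current of a moving observer. This
method is due, in various forms, to refs.~\cite{Chr,Serre,Abalos}.

Let $Y=(P,B)$ and $R(\xi)Y=(-\xi\times B,\ \xi\times P)$. The matrix $R(\xi)$
is symmetric. With $\HH''$ the Hessian of $\HH$, put
\[
\Sigma=\HH''-R(w).
\]
Split $(\delta E,\delta B)=\mathsf e+\mathsf m$, where
$\mathsf e=(\delta E+w\times\delta B,\,0)$ and
$\mathsf m=(-w\times\delta B,\,\delta B)$. Evaluating the bilinear form of $Q$
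on $\mathsf e+\mathsf m$ and $\mathsf e-\mathsf m$ gives
\[
Q(\mathsf e)-Q(\mathsf m)
=\delta P\cdot\delta E+\delta B\cdot\delta H+2\,\delta P\cdot(w\times\delta B)
=\delta Y\cdot\Sigma\,\delta Y .
\]
By eqs.~\ref{EE} and \ref{w}, for each $Y$ there is a $w$ with $|w|<1$ and
$\Sigma>0$. These conditions are open in $Y$ and convex in $w$. A partition of
unity yields a smooth choice $w(Y)$ on all of $\mathbb R^{6N}$.

Treat $W$, $P$, $B$ as independent unknowns and introduce the constraints
\[
\Gamma_P=\nabla\cdot P-j^0,\qquad \Gamma_B=\nabla\cdot B,\qquad
\Theta=B-B[W].
\]
Consider the extended system
\begin{equation}\label{ext}
\dot W=-E,\qquad \dot P=\nabla\times H-\vec\jmath-w\,\Gamma_P,\qquad
\dot B=-\nabla\times E-w\,\Gamma_B .
\end{equation}
If quarks are present they are taken as commuting spinors, and their Dirac
equation is adjoined. It is symmetric hyperbolic with speeds $\pm1$, it couples
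to eq.~\ref{ext} without derivatives, and it implies
$\partial_tj^0+\nabla\cdot\vec\jmath=0$.

No space derivative of $W$ occurs in the extended system. The principal symbol
for $Y$ is
\[
\mathcal M(\xi)=R(\xi)\HH''+w\xi^T,
\]
where $w\xi^T$ acts on each three-vector in $Y$. We have $R(w)\,w\xi^T=0$ and
$R(w)R(\xi)=w\cdot\xi-\xi w^T$. Therefore
\[
\Sigma\,\mathcal M(\xi)=\HH''R(\xi)\HH''+\HH''w\xi^T+\xi w^T\HH''
-(w\cdot\xi)\,\HH''
\]
is symmetric. The system is symmetric hyperbolic, with a smooth symmetrizer on
the whole space of field values.

A solution of eq.~\ref{char} with $\omega\ne0$ has
$\xi\cdot\delta P=\xi\cdot\delta B=0$. It is thus an eigenvector of
$\mathcal M(\xi)$, and $\omega$ is real. This proves (B).

Conversely, let $\mathcal M(\xi)\delta Y=\omega\,\delta Y$ with
$|\omega|>|\xi|$. Contraction with $\xi$ gives
$(\omega-w\cdot\xi)\,\xi\cdot\delta Y=0$, hence $\xi\cdot\delta Y=0$. Then
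eq.~\ref{char} holds, and $\delta Y=0$ by eq.~\ref{speed}. So all speeds of the
extended system are at most one.

We use the standard existence theorem \cite{Kato}. A quasilinear symmetric
hyperbolic system on $\mathbb R^3$ with smooth coefficients, for which zero is
a solution, has a unique local solution for data in the Sobolev space of any
order $\ge3$. The solution keeps the regularity of the data and depends
continuously on them. The energy estimate on cones bounds the speed of
propagation by the largest characteristic speed.

It remains to check the constraints. For any vector field $X$ in the adjoint
representation, $\nabla\cdot(\nabla\times X)=[B[W]_i,X_i]$. Also
$\partial_tB[W]=-\nabla\times E$, and gauge invariance of $\LL$ gives
$[E_i,P_i]=[B_i,H_i]$. A smooth solution of eq.~\ref{ext} therefore satisfies
\[
\begin{gathered}
\dot\Theta=-w\,\Gamma_B,\qquad
\dot\Gamma_B+\nabla\cdot(w\,\Gamma_B)=[\Theta_i,E_i],\\
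\dot\Gamma_P+\nabla\cdot(w\,\Gamma_P)=-[\Theta_i,H_i].
\end{gathered}
\]
This is a linear homogeneous symmetric hyperbolic system, so constraints which
vanish initially vanish throughout. The solution then solves eq.~\ref{eom}.
Conversely every solution of eq.~\ref{eom} solves eq.~\ref{ext}, which gives
uniqueness. We collect what has been shown.

\medskip\noindent{\bf Theorem 2.} {\it Let the gauge group be compact, let
eq.~\ref{hyp} hold, and let $0<k<1$, $0<\delta<S_c$. For small $\eps$,
eq.~\ref{L} defines a $C^\infty$ causal completion with the following
properties.
\begin{description}
\item[a)] It equals $\Lb$ near every field with $S>S_c$ and
$U\le kU_*(S)-\delta$. There the equations of motion, the momenta
$\Pi=-\varphi E$ and the anomalous trace are exactly those of eqs.~\ref{eom}
and \ref{mink}.
\item[b)] Its Legendre map is a global diffeomorphism. The Hamiltonian density
is smooth, obeys eq.~\ref{energy}, and is positive except at zero field.
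\item[c)] For initial data of any size, lying in all Sobolev spaces and obeying
the Gauss constraint, eq.~\ref{eom} has a unique solution locally in time. It
depends continuously on the data, and disturbances travel at most at the speed
of light.
\end{description}
As $k\to1$ and $\delta\to0$ the regions in a) exhaust
$\{S>S_c,\ U<U_*(S)\}$. By Theorem 1, no causal completion retains $\Lb$ at
all fields with a given pair $(S,U)$ outside the closure of this set.}

\sect{4 - Remarks and consequences}

\begin{description}

\item[1) Size of the range.]
At one loop, with $x=\log(S/S_c)$,
\[
U_*(S)=\frac{32\pi^2c}{b_0}\ \frac{x}{(1+x)^2}\ S .
\]
At any loop order $U_*\sim c\,\gb^2S$ as $S\to\infty$. For $J=0$ the boundary
is therefore given asymptotically, in the rest frame, by
\[
\frac{|B|}{|E|}\ \sim\ \frac{\gb(S)}{\gb(S_c)}\ .
\]
Purely electric fields have $U=0$, whatever their color structure. They are
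covered as soon as $kU_*(S)\ge\delta$, that is, from arbitrarily little above
$S_c$.

\item[2) The modified canonical rules.]
Eq.~\ref{PB} is the bracket form of the Ansatz of ref.~\cite{Mink}. With
Theorem 2 it determines the dynamics, because $E$ is a smooth single valued
function of $\Pi$ and $B$. In the retained range, inverting
$\partial P/\partial E=\varphi+\varphi'E\otimes E$ gives
\[
\{W^r_i(\vec x),E^s_j(\vec y)\}=-\frac1\varphi\Big(\delta^{rs}\delta_{ij}
-\frac{\varphi'E^r_iE^s_j}{\varphi+\varphi'|E|^2}\Big)
\delta^{(3)}(\vec x-\vec y).
\]

\item[3) Pointwise causality is not enough.]
Refs.~\cite{DL,SU} test effective Yang-Mills Lagrangians on one background at a
time, and refs.~\cite{SPL,Born} give the complete pointwise conditions for one
abelian field. For $\Lb$ and $S>S_c$ these allow $U<\varphi/(2\varphi')$, which
grows like $S\log S$. The true limit $U_*$ grows only like $S/\log S$. Between
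the two, $\Lb$ passes the pointwise tests on collinear fields and yet belongs
to no causal completion.

\item[4) The abelian case.]
For $N=1$ the invariants $U$ and $V=S+U$ are the usual variables of nonlinear
electrodynamics. The closest earlier construction is that of Russo and Townsend
\cite{RTdual}, which extends a convex purely electric Lagrangian to a causal
self-dual one. In the present normalization such a theory obeys
$\LL_U\LL_V=-c^2$, whereas $\Lb_U\Lb_V=-\varphi^2$. It can thus match $\Lb$ on
the line $U=0$, but on no open set with $S>S_c$. Ref.~\cite{GFV} studies the
extension of purely magnetic abelian data within a particular family.
Theorems 1 and 2 treat open sets of fields and all compact groups. To our
knowledge the exact range is new for $N=1$ as well.

\item[5) What is not claimed.]
Optimality refers to regions described by $S$ and $U$. Theorem 1 does not
exclude that $\Lb$ is retained at further, non-collinear fields. The
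completions are not unique, and we do not identify any of them with the quantum
effective action of QCD. The weak field regime in which $\varphi$ vanishes, on
which models of confinement are built \cite{AP}, is replaced here by the bare
Lagrangian. Solutions are obtained only locally in time. The representation of
eq.~\ref{PB} by renormalized operators remains open.

\end{description}

\end{document}
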